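\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\curl}{curl}

\title[Total curvature of surfaces in hyperbolic space]{A short proof of the total curvature formula for complete surfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Solanes' Gauss-Bonnet formula for surfaces with a cone-like end in hyperbolic $3$-space, under the original $\mathcal C^2$ hypotheses. The measure of non-trivial geodesics turns out to be the integral over the surface of its area form minus an explicit exact form. Stokes' theorem on the surface then reduces the formula to a computation with a plane curve.
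\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a short proof of the formula found by Solanes \cite{solanes} for the total extrinsic curvature of a complete surface in $\mathbb H^3$. The formula has two terms. One counts geodesics that meet the surface more often than they must, and the other is a M\"obius invariant of the curve at infinity.

For a compact surface $R\subset\mathbb H^3$ with boundary, the Gauss equation turns the classical Gauss-Bonnet theorem into
\begin{equation}\label{gb}
\int_R K\,dR=2\pi\chi(R)+F(R)-\int_{\partial R}k_g\,d\sigma .
\end{equation}
Here $K$ is the product of the principal curvatures, $F$ is the area, $k_g$ is the geodesic curvature and $d\sigma$ is the length element, all in the hyperbolic metric. By approximation, \eqref{gb} holds in class $\mathcal C^2$. When $R$ exhausts one of the surfaces defined below, the last two terms diverge, and the problem is to find the limit of their difference.

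We work in the half-space model $\mathbb H^3=\mathbb R^2\times(0,\infty)$. The height of a point is called $h$, and $e_3=(0,0,1)$. Dot products, cross products, norms and $\curl$ are euclidean. Thus, if $dS$ is the hyperbolic area element of a surface, $h^2dS$ is the euclidean one.

\begin{definition}\label{cone}
An embedded surface $S\subset\mathbb H^3$ has a \emph{cone-like end} $C$ if it is the interior of a compact $\mathcal C^2$ surface $\overline S\subset\mathbb R^3$ whose boundary is a simple closed curve $C\subset\mathbb R^2$, and $\overline S$ meets $\mathbb R^2$ orthogonally along $C$.\footnote{In \cite{solanes} the extension to $\overline S$ is only asked to be an immersion. For an embedded disc this makes no difference. If $\partial\overline S$ covers $C$ with degree $j$, the low level curves of $S$ are simple closed curves going $j$ times around an annulus, so $|j|=1$.}
\end{definition}

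Let $\mathcal L$ be the space of unoriented geodesics. As in \cite{solanes}, its invariant measure $d\ell$ is normalized by Crofton's formula $\int_{\mathcal L}\#(\ell\cap R)\,d\ell=\pi F(R)$. Put $\lambda^2(\ell,C)=1$ if $C$ separates the ideal endpoints of $\ell$, and $\lambda^2(\ell,C)=0$ otherwise.

Orient $C$ counterclockwise. For $x\neq y$ in $C$, take the oriented circle (or line) that passes through $x$ and is positively tangent to $C$ at $y$. Let $\theta(x,y)$ be the angle at $x$ from $C$ to this circle, in the real determination that is continuous on $C\times C$ and zero on the diagonal (see Remark \ref{branch}).

\begin{theorem}[Solanes]\label{main}
Let $S\subset\mathbb H^3$ be a connected embedded $\mathcal C^2$ surface with a cone-like end $C$. Then
\begin{multline}\label{eqmain}
\int_S K\,dS=2\pi(\chi(S)-1)+\frac1\pi\int_{\mathcal L}\big(\#(\ell\cap S)-\lambda^2(\ell,C)\big)\,d\ell\\
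-\frac1\pi\int_{C\times C}\theta\sin\theta\,\frac{dx\,dy}{\|y-x\|^2},
\end{multline}
where $dx,dy$ are euclidean length elements. All three integrals converge absolutely.
\end{theorem}

\begin{remark}
For simply connected $S$ we have $\chi(S)=1$, and this is \cite[Theorem 1]{solanes}. Other topologies are reached there by cutting and pasting; our argument never uses simple connectivity. Following \cite{solanes}, we call the two integrals on the right the \emph{measure of non-trivial geodesics} and the \emph{ideal defect}.
\end{remark}

The proof rests on one observation. The number $\lambda^2$ is the square of a linking number. We compute one factor from the intersections of $\ell$ with $S$, and the other from the endpoints of $\ell$. Then $\#-\lambda^2$ becomes a sum of non-negative terms over single points of $\ell\cap S$, rather than a signed sum over pairs of points. Its integral is therefore an integral over $S$. The integrand is the area form minus the flux of $\curl A$, where
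\begin{equation}\label{potential}
A(p)=\frac1\pi\int_0^L\frac{\gamma'(t)}{\|\gamma(t)-p\|^2}\,dt,\qquad p\in\mathbb H^3,
\end{equation}
and $\gamma\colon\mathbb R/L\mathbb Z\to C$ is the counterclockwise parametrization by euclidean arc length. It only remains to compare the circulation of $A$ with the boundary term of \eqref{gb}.

The proof in \cite{solanes} follows a method of Pohl \cite{pohl} and takes place on the blow-up of $S\times S$ along the diagonal. It needs a circle bundle over this four-dimensional space, a trivialization of the bundle, and singular chains that close up a discontinuous section. Finiteness of the measure of non-trivial geodesics is proved separately, by comparison with a cylinder. None of these steps occurs below, and finiteness comes out of the identity itself. O'Hara and Solanes \cite{os} later expressed the formula through a renormalized measure of the point pairs separated by $C$, and extended it to $\mathbb H^4$. Martino \cite{martino} has recently used their energy to bound the renormalized area of minimal surfaces spanning Weil-Petersson curves. We use no result of these papers, and we renormalize no measure of geodesics.

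Several of our ingredients are known. The field \eqref{potential} is the modified Biot-Savart potential proposed by G\"ursoy, Pedraza and Planella Planas \cite[(2.41)]{gpp} in the study of holographic entanglement. In the same subject, Lin, Lu and Wen \cite{llw} build vector fields by superposing the geodesics that leave a boundary region. Double integrals with the kernel of Proposition \ref{circulation}, taken over a curve and a parallel curve, are studied in \cite{os}. The counterterm in that proposition is the one of O'Hara's knot energy \cite{ohara}. Proposition \ref{defect} uses the primitive of the infinitesimal cross-ratio (cf. \cite{lo,os}), and is close in spirit to the Doyle-Schramm cosine formula for that energy. The estimates of Proposition \ref{curvature} are standard (cf. \cite{am,solanes}). Our contribution is Proposition \ref{density} and the direct route from it to \eqref{eqmain}.

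\section{The measure of non-trivial geodesics}

Let $\Omega$ be the bounded component of $\mathbb R^2\setminus C$. The closed surface $\overline S\cup\Omega$ bounds a compact region $W$. Orient $\overline S$ by the euclidean unit normal $n$ pointing out of $W$; this induces the counterclockwise orientation on $C$.

Since the model is conformal, we identify directions at any point with vectors $v$ of the euclidean unit sphere $\mathbb S^2$, whose area element is $dv$. The density of geodesics meeting $S$ at $p$ with direction $v$ has the classical expression $d\ell=|v\cdot n|\,dv\,dS$ (cf. \cite{santalo}). Precisely, almost every geodesic is transverse to $S$, and for every Borel function $g\geq0$ on $S\times\mathbb S^2$,
\begin{equation}\label{crofton}
\int_{\mathcal L}\sum_{p\in\ell\cap S}g(p,v_p)\,d\ell=\int_S\int_{v\cdot n>0}g(p,v)\,(v\cdot n)\,dv\,dS,
\end{equation}
where $v_p$ is the direction of $\ell$ at $p$ with $v_p\cdot n>0$. As $\int_{v\cdot n>0}v\cdot n\,dv=\pi$, the case $g=1$ is Crofton's formula with our normalization.

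\begin{proposition}\label{density}
The function $\mu=1-h^2\,n\cdot\curl A$ is non-negative on $S$, and
\[
\frac1\pi\int_{\mathcal L}\big(\#(\ell\cap S)-\lambda^2(\ell,C)\big)\,d\ell=\int_S\mu\,dS
\]
in $[0,\infty]$. The integrand on the left is non-negative almost everywhere.
\end{proposition}

\begin{proof}
Let $\Omega_p\subset\mathbb S^2$ be the set of directions of the geodesic rays from $p$ that end in $\Omega$. Almost every $\ell$ is transverse to $S$ and has no endpoint on $C$, so it meets $S$ finitely often. Orient such an $\ell$, from $\ell_-$ to $\ell_+$. Counting its exits from $W$ and its entries into $W$ gives
\[
\lambda:=\mathbf 1_\Omega(\ell_-)-\mathbf 1_\Omega(\ell_+)=\sum_{p\in\ell\cap S}\epsilon_p ,
\]
where $\epsilon_p=1$ at an exit and $\epsilon_p=-1$ at an entry. Hence $\lambda^2(\ell,C)=\sum_p\epsilon_p\lambda$. The product $\epsilon_p\lambda$ does not depend on the orientation of $\ell$, so we may evaluate it with $\ell$ oriented by $v_p$. This yields
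\[
\#(\ell\cap S)-\lambda^2(\ell,C)=\sum_{p\in\ell\cap S}g(p,v_p),
\]
where $g(p,v)=1-\mathbf 1_{\Omega_p}(-v)+\mathbf 1_{\Omega_p}(v)\geq0$. For this $g$, replacing $v$ by $-v$ in the middle term shows that the inner integral in \eqref{crofton} is
\begin{equation}\label{inner}
0\leq\int_{v\cdot n>0}g(p,v)\,(v\cdot n)\,dv=\pi+n\cdot\int_{\Omega_p}v\,dv .
\end{equation}

It remains to compute the last integral. The ray from $p$ to $y\in\mathbb R^2$ is a circular arc (or a segment) that arrives at $y$ with direction $-e_3$. Its direction at $p$ is the mirror image of $-e_3$ in the line of the chord, namely
\[
V(y)=e_3+2h\,\frac{y-p}{\|y-p\|^2},
\]
where $h$ is the height of $p$. The diffeomorphism $V\colon\mathbb R^2\to\mathbb S^2\setminus\{e_3\}$ reverses orientation: at the point below $p$ its differential is $2/h$ times the identity, while the outer normal of the sphere is $V=-e_3$. By Stokes' theorem, the integral of the unit normal over an oriented surface in $\mathbb R^3$ is $\frac12\oint X\times dX$ along the boundary, $X$ being the position vector. Apply this to $\Omega_p=V(\Omega)$. Since $\oint_C e_3\times dV=0$, we get
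\begin{align*}
\int_{\Omega_p}v\,dv&=-\frac12\oint_C(V-e_3)\times dV\\
&=-2h^2\int_0^L\frac{(\gamma(t)-p)\times\gamma'(t)}{\|\gamma(t)-p\|^4}\,dt=-\pi h^2\curl A(p).
\end{align*}
The last step uses $\nabla_p\|y-p\|^{-2}=2(y-p)/\|y-p\|^4$. So the right side of \eqref{inner} is $\pi\mu$, and \eqref{crofton} gives the result.
\end{proof}

\section{Convergence results}

Let $S_h$ be the part of $S$ at height at least $h$, and let $C_h=\partial S_h$. Let $\nu=e_3\times\gamma'$ be the inner normal of $C$, and let $\kappa$ be its euclidean curvature, so that $\nu'=-\kappa\gamma'$. From now on $h$ is small, and the constants in $O(\cdot)$ depend only on $S$.

The map $(s,q,h)\mapsto\gamma(s)+q\nu(s)+he_3$ defines $\mathcal C^1$ coordinates near $C$, and $\overline S$ is tangent to $\{q=0\}$ along $C$. So $\overline S$ is a graph near $C$, and the oriented curve $C_h$ is parametrized by
\[
p(s,h)=\gamma(s)+f(s,h)\nu(s)+he_3,\qquad s\in\mathbb R/L\mathbb Z,
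\]
with $f$ of class $\mathcal C^1$ and $f(s,0)=0$. The normal $n$ is $\mathcal C^1$ on $\overline S$, hence $n=-\nu(s)+O(h)$ at $p(s,h)$. It is orthogonal to $\partial_sp=(1-\kappa f)\gamma'+(\partial_sf)\nu$ and to $\partial_hp=(\partial_hf)\nu+e_3$. Therefore $\partial_sf$ and $\partial_hf$ are $O(h)$, and $f=O(h^2)$. In the frame $(\gamma'(s),\nu(s),e_3)$ with origin $\gamma(s)$, this says
\begin{equation}\label{collar}
p=\big(0,O(h^2),h\big),\qquad \partial_sp=\big(1+O(h^2),O(h),0\big).
\end{equation}

For a second point $\gamma(t)$ of $C$, write $t=s+u$ with $|u|\leq L/2$, and put $r=\|\gamma(t)-\gamma(s)\|$. The unit vector $\gamma'(t)$ makes an angle $O(|u|)$ with $\gamma'(s)$. So, in the same frame,
\begin{equation}\label{taylor}
\begin{split}
\gamma'(t)&=\big(1+O(u^2),O(|u|),0\big),\\
\gamma(t)&=\big(u+O(|u|^3),O(u^2),0\big).
\end{split}
\end{equation}
Also $|u|=O(r)$, because $C$ is embedded.

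\begin{proposition}\label{curvature}
The integral $\int_S|K|\,dS$ is finite, and
\[
\int_{C_h}k_g\,d\sigma=\frac Lh+O(h).
\]
\end{proposition}

\begin{proof}
Consider a curve with euclidean curvature vector $\mathbf k$, and a euclidean unit vector $m$ normal to it. By the rule for conformal changes of metric, the hyperbolic curvature of the curve in the direction of $m$ is
\[
h\,\mathbf k\cdot m+e_3\cdot m .
\]
Taking $m=n$ shows that the normal curvatures of $S$ are $O(h)$. Thus $K=O(h^2)$, and $|K|\,dS$ is at most a constant times the euclidean area element.

Now take the curve $C_h$ and its inner conormal $m=n\times\partial_sp/\|\partial_sp\|$. Then $m=e_3+O(h)$, and so $e_3\cdot m=1-\frac12\|m-e_3\|^2=1+O(h^2)$. The vector $\mathbf k$ is horizontal. It is uniformly bounded, since the height is a $\mathcal C^2$ function on $\overline S$ with no critical point on $C$. Hence $\mathbf k\cdot m=O(h)$ and $k_g=1+O(h^2)$. Finally, $d\sigma=(1+O(h^2))\,ds/h$ by \eqref{collar}.
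\end{proof}

Double integrals below are over $(s,t)\in(\mathbb R/L\mathbb Z)^2$.

\begin{proposition}\label{circulation}
As $h\to0$,
\[
\int_{C_h}A\cdot dp=\frac Lh+\frac{J-4}{\pi}+o(1),
\]
where
\[
J=\iint\Big(\frac{\gamma'(s)\cdot\gamma'(t)}{r^2}-\frac1{u^2}\Big)\,ds\,dt .
\]
The integrand of $J$ is bounded.
\end{proposition}

\begin{proof}
Put $p=p(s,h)$ and $\rho=\sqrt{u^2+h^2}$. By \eqref{collar} and \eqref{taylor},
\[
\partial_sp\cdot\gamma'(t)=1+O(\rho^2),\qquad\|\gamma(t)-p\|^2=\rho^2+O(\rho^4).
\]
Moreover $\rho=O(\|\gamma(t)-p\|)$, because $h\leq\|\gamma(t)-p\|$ and $r\leq\|\gamma(t)-p\|+O(h)$. It follows that
\[
\frac{\partial_sp\cdot\gamma'(t)}{\|\gamma(t)-p\|^2}-\frac1{u^2+h^2}=\frac{O(\rho^4)}{\rho^2\,\|\gamma(t)-p\|^2}=O(1).
\]
For $u\neq0$ the left side tends to the integrand of $J$. By bounded convergence,
\[
\pi\int_{C_h}A\cdot dp-L\int_{-L/2}^{L/2}\frac{du}{u^2+h^2}\longrightarrow J .
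\]
The last integral equals $\frac2h\arctan\frac{L}{2h}=\frac\pi h-\frac4L+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The ideal defect}
We first identify the constant $J$.

\begin{proposition}\label{defect}
The function $\theta\sin\theta/r^2$ is bounded, and
\[
J+\iint\frac{\theta\sin\theta}{r^2}\,ds\,dt=4-2\pi^2 .
\]
\end{proposition}

\begin{proof}
Identify $\mathbb R^2$ with $\mathbb C$. Off the diagonal write locally $\gamma'=e^{i\phi}$ and $\gamma(t)-\gamma(s)=re^{i\psi}$, and put $a=\psi-\phi(s)$, $b=\psi-\phi(t)$. The tangent at $\gamma(s)$ of the circle defining $\theta$ is the mirror image of $\gamma'(t)$ in the chord. Its argument is $2\psi-\phi(t)$, so
\begin{equation}\label{angle}
\theta\equiv2\psi-\phi(s)-\phi(t)=a+b\pmod{2\pi}.
\end{equation}
Differentiating $\psi=\operatorname{Im}\log(\gamma(t)-\gamma(s))$ gives
\begin{equation}\label{dtheta}
\partial_s\theta=\frac{2\sin a}{r}-\kappa(s),\qquad\partial_t\theta=-\frac{2\sin b}{r}-\kappa(t).
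\end{equation}
By \eqref{taylor} we have $(\cos a)/r=1/u+O(|u|)$ and $(\sin a)/r=O(1)$, and symmetrically $(\sin b)/r=O(1)$. So the derivatives \eqref{dtheta} are bounded, and $\theta=O(|u|)$. This proves the first claim. It also shows that
\[
G=\frac1u-\frac{\cos a+\theta\sin a}{r}
\]
extends continuously by $0$ across $u=0$.

The $t$-derivative of $e^{-ia}/r=\gamma'(s)/(\gamma(t)-\gamma(s))$ is $-e^{-i\theta}/r^2$; that is,
\[
\partial_t\frac{\cos a}r=-\frac{\cos\theta}{r^2},\qquad\partial_t\frac{\sin a}r=-\frac{\sin\theta}{r^2}.
\]
Combine this with \eqref{dtheta} and with $\cos\theta+2\sin a\sin b=\cos(a-b)=\gamma'(s)\cdot\gamma'(t)$. The result is
\[
\frac{\gamma'(s)\cdot\gamma'(t)}{r^2}-\frac1{u^2}+\frac{\theta\sin\theta}{r^2}
=\partial_tG-\frac12\kappa(t)\,\partial_s\theta-\frac12\kappa(s)\kappa(t).
\]
We integrate the three bounded terms on the right. Since $G-1/u$ is $L$-periodic in $t$, the integral of $\partial_tG$ over $|u|\leq L/2$ is $4/L$ for each $s$. So the first term contributes $4$. The second has zero integral in $s$, as $\theta$ is continuous and periodic. The third contributes $-2\pi^2$, because $\int_0^L\kappa\,ds=2\pi$.
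\end{proof}

\begin{remark}\label{branch}
Formula \eqref{angle} also shows why the determination of $\theta$ in the statement exists. On the strip $s\leq t\leq s+L$ take the continuous determination that vanishes for $t=s$. It equals some $2\pi j$ on the other edge. The map $(s,t)\mapsto(t,s+L)$ preserves \eqref{angle} modulo $2\pi$, so it changes $\theta$ by a constant. It swaps the edges, so this constant is both $2\pi j$ and $-2\pi j$. Hence $j=0$.
\end{remark}

\subsection{Stokes' theorem}
Since $h^2dS$ is the euclidean area element, Stokes' theorem on $S_h$ reads
\[
F(S_h)-\int_{S_h}\mu\,dS=\int_{C_h}A\cdot dp .
\]
For small $h$ we have $\chi(S_h)=\chi(S)$, and \eqref{gb} becomes
\[
\int_{S_h}K\,dS=2\pi\chi(S)+\int_{S_h}\mu\,dS+\Big(\int_{C_h}A\cdot dp-\int_{C_h}k_g\,d\sigma\Big).
\]
Let $h\to0$. By Proposition \ref{curvature}, the left side tends to the absolutely convergent integral $\int_SK\,dS$. By Propositions \ref{curvature}, \ref{circulation} and \ref{defect}, the bracket tends to
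\[
\frac{J-4}{\pi}=-2\pi-\frac1\pi\int_{C\times C}\theta\sin\theta\,\frac{dx\,dy}{\|y-x\|^2},
\]
where the integrand is bounded. As $\mu\geq0$, the remaining integral increases to $\int_S\mu\,dS$, which must therefore be finite. By Proposition \ref{density}, this is the term of \eqref{eqmain} given by the integral over $\mathcal L$, and that integral converges absolutely. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{am} S. Alexakis and R. Mazzeo, \emph{Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds}, Comm. Math. Phys. \textbf{297} (2010), 621--651.

\bibitem{gpp} U. G\"ursoy, J. F. Pedraza and G. Planella Planas, \emph{Holographic entanglement as nonlocal magnetism}, arXiv:2303.05529.

\bibitem{lo} R. Langevin and J. O'Hara, \emph{Conformally invariant energies of knots}, J. Inst. Math. Jussieu \textbf{4} (2005), 219--280.

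\bibitem{llw} J. Lin, Y. Lu and Q. Wen, \emph{Geometrizing the partial entanglement entropy: from PEE threads to bit threads}, arXiv:2311.02301.

\bibitem{martino} D. Martino, \emph{Comparison between renormalized volume and area in the Weil--Petersson topology}, arXiv:2609.03723.

\bibitem{ohara} J. O'Hara, \emph{Energy of a knot}, Topology \textbf{30} (1991), 241--247.

\bibitem{os} J. O'Hara and G. Solanes, \emph{M\"obius invariant energies and average linking with circles}, Tohoku Math. J. \textbf{67} (2015), 51--82; arXiv:1010.3764.

\bibitem{pohl} W. F. Pohl, \emph{Some integral formulas for space curves and their generalization}, Amer. J. Math. \textbf{90} (1968), 1321--1345.

\bibitem{santalo} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{solanes} G. Solanes, \emph{Total curvature of complete surfaces in hyperbolic space}, Adv. Math. \textbf{225} (2010), 805--825; arXiv:0902.0672.

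\end{thebibliography}

\end{document}
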